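\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\setenumerate{label=(\alph*), font=\normalfont}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\edt}{\operatorname{ed}_{\operatorname{tor}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\symrank}{\operatorname{symrank}}

\title[Essential Dimensions of Algebraic Tori]{Essential Dimensions of Algebraic Tori and Counterexamples to Ruozzi's Conjecture}
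\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If an algebraic torus $T$ is embedded in a torus $T'$ so that every $T$-torsor is a fiber of $T' \to T'/T$, then the essential dimension of $T$ is at most $\dim(T'/T)$. Ruozzi conjectured that the best bound of this kind is always exact. We disprove the conjecture by computing the essential dimensions of a family of tori defined by tensor products of fields. One of them has essential dimension $7$ where the conjecture predicts $15$, and over every number field the predicted value is not bounded by any polynomial in the true one. We also give a counterexample split by a cyclic extension, and we show that the essential dimension of a torus is not bounded in terms of its largest essential $p$-dimension.
\end{abstract}

\maketitle

\section{Introduction}

Fix a base field $k$. The \textit{essential dimension} $\ed(H)$ of an algebraic group $H$ over $k$ is the least integer $e$ such that every $H$-torsor over a field $K \supseteq k$ descends to a subfield of transcendence degree at most $e$ over $k$. If $K$ may first be replaced by a finite extension of degree prime to a prime $p$, one obtains the \textit{essential $p$-dimension} $\ed_p(H) \leq \ed(H)$. The subject began with the work of Buhler and Reichstein on finite groups \cite{BR}; see \cite{BF} and \cite{MerSurvey} for the general theory.

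Algebraic tori have a central place in this theory. L\"otscher, MacDonald, Meyer, and Reichstein \cite{LMMR} expressed $\ed_p(T)$ in terms of the character lattice of the torus $T$, and they proved that $\ed(T) = \ed_p(T)$ when $T$ splits over a Galois extension of $p$-power degree. Essential $p$-dimensions of tori enter into Merkurjev's lower bound for central simple algebras \cite{MerANT} and into recent work of Baek \cite{Baek}. For a general splitting group, no formula for $\ed(T)$ is known.

Many upper bounds on essential dimension come from lattices, as in \cite{Ledet}, \cite{LRRS}, and \cite{FF}. For a torus $T$, the method takes the following form. Call an embedding of tori $T \hookrightarrow T'$ \textit{versal} if the connecting map $(T'/T)(K) \to H^1(K,T)$ is surjective for every field $K \supseteq k$, and define the \textit{toric essential dimension}
\[
\edt(T) := \min\{ \dim(T'/T) \mid T \hookrightarrow T' \text{ is versal}\}.
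\]
This number depends only on the character lattice (Proposition \ref{lattice formula}), and
\begin{equation} \label{sandwich}
\max_p \ed_p(T) \leq \ed(T) \leq \edt(T).
\end{equation}
Both inequalities are equalities when the splitting group is a $p$-group. The following conjecture, which would compute the essential dimension of every torus, is due to Ruozzi \cite{Ruozzi}; see also \cite{MerSurvey}. The wording and notation are ours, and other formulations are compared in Lemma \ref{factorization} and Remark \ref{variants}.

\begin{conj}[Ruozzi] \label{Ruozzi conjecture}
Every algebraic torus $T$ satisfies $\ed(T) = \edt(T)$.
\end{conj}

We show that this is false, and by a wide margin. Let $t \geq 2$, and let $F_1, \dots, F_t$ be separable field extensions of $k$ of degrees $n_1, \dots, n_t \geq 2$. We write $T(F_1, \dots, F_t)$ for the image of the homomorphism
\[
\prod_{i=1}^t R_{F_i/k}\Gm \to \operatorname{GL}(F_1 \otimes \dots \otimes F_t), \qquad (a_1, \dots, a_t) \mapsto a_1 \otimes \dots \otimes a_t .
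\]
It is a torus of dimension $1 + \sum_i (n_i - 1)$. We say that the $F_i$ are \textit{in general position} if the compositum of their Galois closures has Galois group $S_{n_1} \times \dots \times S_{n_t}$. By Hilbert's irreducibility theorem, such families exist in all degrees over every number field.

\begin{thm} \label{main theorem}
Let $F_1, \dots, F_t$ be in general position, let $T = T(F_1, \dots, F_t)$, and put $d_i = \gcd\big(n_i, \prod_{j \neq i} n_j\big)$.
\begin{enumerate}
\item We have
\[
\ed(T) \leq d_1 \cdots d_t - 1 + \sum_{i=1}^t (d_i - 1)(n_i - d_i - 1),
\]
with equality if $d_1, \dots, d_t$ are powers of a single prime.
\item If $\gcd(n_1, \dots, n_t) > 1$, then
\[
\prod_{i=1}^t (n_i - 1) \leq \edt(T) \leq n_1 \cdots n_t - \dim T.
\]
\end{enumerate}
\end{thm}

For $t = 2$ the two bounds in (b) coincide, and we obtain both invariants exactly.

\begin{cor} \label{two factors}
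Let $F$ and $F'$ be in general position, of degrees $m$ and $n$, and suppose that $d = \gcd(m,n) > 1$ is a prime power. Then $T = T(F,F')$ satisfies
\[
\ed(T) = (d-1)(m+n-d-1) \quad \text{and} \quad \edt(T) = (m-1)(n-1).
\]
The difference is $(m-d)(n-d)$, so Conjecture \ref{Ruozzi conjecture} fails for $T$ unless one of $m, n$ divides the other.
\end{cor}

Table \ref{examples table} lists some small cases.

\begin{table}[h]
\centering
\caption{Counterexamples $T = T(F_1, \dots, F_t)$ given by Theorem \ref{main theorem}.}
\label{examples table}
\begin{tabular}{|c|c|c|c|}
\hline
$(n_1, \dots, n_t)$ & $\dim T$ & $\ed(T)$ & $\edt(T)$ \\\hline
$(4,6)$ & $9$ & $7$ & $15$ \\\hline
$(6,8)$ & $13$ & $11$ & $35$ \\\hline
$(6,9)$ & $14$ & $22$ & $40$ \\\hline
$(6,10,14)$ & $28$ & $28$ & $\geq 585$ \\\hline
$(6,10,14,22)$ & $49$ & $55$ & $\geq 12285$ \\\hline
$(6,10,14,22,26)$ & $74$ & $94$ & $\geq 307125$ \\\hline
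\end{tabular}
\end{table}

As the number of factors grows, the conjectured value outgrows every polynomial in the true value.

\begin{thm} \label{gap theorem}
Let $k$ be a number field and let $\epsilon > 0$. There are tori $T$ over $k$, with $e = \ed(T)$ arbitrarily large, such that $\edt(T) \geq e^{(1-\epsilon)\log_2 e}$.
\end{thm}

These examples have large splitting groups. A different construction shows that the conjecture already fails for cyclic ones.

\begin{thm} \label{cyclic theorem}
Suppose that $\operatorname{char} k \neq 2$ and that $L/k$ is cyclic of degree $14$. There is a $14$-dimensional torus $T$ over $k$, split by $L$, with $\ed(T) \leq 5$ and $\edt(T) \geq 6$. In particular, Conjecture \ref{Ruozzi conjecture} fails over every finite field, nonarchimedean local field, and global field of characteristic not $2$.
\end{thm}

Whenever we prove equality in Theorem \ref{main theorem}(a), the value is the lower bound in (\ref{sandwich}). Our last result shows that this bound is not the correct general formula either.

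\begin{thm} \label{local theorem}
For every number field $k$ and every $r \geq 1$, there is a torus $T$ over $k$ such that $\ed(T) = r$ and $\ed_p(T) \leq 1$ for all primes $p$.
\end{thm}

Thus the ratio of the two sides is unbounded in each inequality of (\ref{sandwich}). We do not know whether the following weak forms of Conjecture \ref{Ruozzi conjecture} hold.

\begin{question}
Is $\edt(T)$ bounded by some function of $\ed(T)$? Is $\ed(T)$ determined by the character lattice of $T$, independently of the base field?
\end{question}

\section{Preliminaries}

In this section we express both sides of (\ref{sandwich}) in terms of lattices.

Let $k_s$ be a separable closure of $k$ and let $\mathscr{G} = \operatorname{Gal}(k_s/k)$. Sending a group $T$ of multiplicative type to its character module $X_T$ is an exact antiequivalence onto the finitely generated continuous $\mathscr{G}$-modules, and tori correspond to lattices. The \textit{splitting group} of a torus $T$ is the image of $\mathscr{G}$ in $\operatorname{Aut}(X_T)$. A \textit{permutation lattice} is one with a basis permuted by the group. The corresponding tori are the \textit{quasi-trivial} tori $R = R_{E/k}\Gm$, with $E$ an \'etale algebra. They satisfy $H^1(K,R) = 0$ for all $K \supseteq k$ by Hilbert's Theorem 90.

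Every torus $T$ embeds in a quasi-trivial torus $R$. The generic fiber of $R \to R/T$ is called a \textit{generic} $T$-torsor. It cannot be defined over a subfield of $k(R/T)$ of transcendence degree less than $\ed(T)$. We also use the facts that $\ed(T)$ does not increase under extension of $k$, and that $\ed_p(T)$ is unchanged by finite extensions of degree prime to $p$; see \cite{BF} and \cite{MerSurvey}. When proving upper bounds we may ignore finite fields $K$, as they are algebraic over $k$.

The following invariant was studied by MacDonald \cite{MacDonald}.

\begin{defn}
Let $G$ be a finite group with Sylow $p$-subgroup $Q$, and let $X$ be a $G$-lattice. The \textbf{symmetric $p$-rank} $\symrank_p(X,G)$ is the least size of a $Q$-stable subset of $X$ that generates a subgroup of finite index prime to $p$.
\end{defn}

\begin{thm} \cite[Thm. 1.1, Cor. 5.1]{LMMR} \label{LMMR theorem}
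If $T$ is a torus with splitting group $G$, then
\[
\ed_p(T) = \symrank_p(X_T, G) - \dim T.
\]
If $G$ is a $p$-group, this number also equals $\ed(T)$.
\end{thm}

The formula is stated in \cite{LMMR} for $p$-groups. The general case follows on passing to the fixed field of a Sylow $p$-subgroup.

We turn to $\edt(T)$. An embedding $T \hookrightarrow T'$ is versal exactly when $H^1(K,T) \to H^1(K,T')$ is zero for all $K \supseteq k$.

\begin{lem} \label{factorization}
An embedding of tori $f \colon T \hookrightarrow T'$ is versal if and only if it factors through a quasi-trivial torus.
\end{lem}

\begin{proof}
If $f$ factors in this way, then it is versal by Hilbert's Theorem 90.

Conversely, suppose that $f$ is versal. Embed $T$ in $R = R_{E/k}\Gm$, which is open in the affine space $V$ underlying $E$. The generic $T$-torsor becomes trivial as a $T'$-torsor. Hence there is a $T$-equivariant rational map $h \colon V \dashrightarrow T'$ defined over $k$. For $\chi \in X_{T'}$, the nonzero function $\chi \circ h \in k_s(V)$ is semi-invariant under $T$, of weight $f^*\chi$. Since $T$ is connected, the irreducible factors of its numerator and denominator are semi-invariant too.

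Let $P$ be the free abelian group on the irreducible semi-invariant polynomials in $k_s[V]$, taken up to scalars. The group $\mathscr{G}$ permutes this basis with finite orbits. The map $X_{T'} \to P$ given by $\chi \mapsto \operatorname{div}(\chi \circ h)$ and the map $P \to X_T$ sending a polynomial to its weight are $\mathscr{G}$-equivariant, and their composite is $f^*$. The image of the first map involves only finitely many orbits, so $f^*$ factors through a permutation lattice.
\end{proof}

\begin{prop} \label{lattice formula}
Let $T$ be a torus split by a finite Galois extension with group $G$. Then
\[
\edt(T) = \min\big(\rank N - \rank X_T\big),
\]
where the minimum runs over all $G$-maps $\phi \colon P \to X_T$ from a permutation $G$-lattice $P$ and all $G$-sublattices $N \subseteq P$ with $\phi(N) = X_T$.
\end{prop}

\begin{proof}
By Lemma \ref{factorization}, each such surjection $N \to X_T$ is dual to a versal embedding. Conversely, if $T \hookrightarrow T'$ is versal, then the surjection $X_{T'} \to X_T$ factors through a permutation $\mathscr{G}$-lattice $P'$. Let $P$ be the module of coinvariants of $P'$ under $\ker(\mathscr{G} \to G)$. It is a permutation $G$-lattice, and $P' \to X_T$ factors through it. The image $N$ of $X_{T'}$ in $P$ maps onto $X_T$ and has rank at most $\dim T'$.
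\end{proof}

\begin{rem} \label{variants}
These two proofs apply without change if $T'$ is any group of multiplicative type, so allowing such $T'$ does not lower $\edt(T)$. Requiring $T'$ to be quasi-trivial, or a direct factor of a quasi-trivial torus, can only raise the minimum. Our counterexamples therefore apply to all of these variants.
\end{rem}

\begin{rem} \label{p-group remark}
The $G$-maps $N \to X$ that factor through permutation lattices form a subgroup of $\operatorname{Hom}_G(N,X)$, as one sees by taking direct sums. This subgroup contains $|G| \operatorname{Hom}_G(N,X)$, since multiplication by $|G|$ on $X$ factors through $\Z[G] \otimes X$.

This explains why Conjecture \ref{Ruozzi conjecture} holds when $G$ is a $p$-group. Let $\phi \colon P \to X_T$ be a map from a permutation lattice of rank $\symrank_p(X_T,G)$ whose cokernel has order $c$ prime to $p$. Extend $\phi$ to $P \otimes \Q$ and put $N = c^{-1}P \cap \phi^{-1}(X_T)$. Then $\phi(N) = X_T$. Both $c\phi|_N$ and $|G|\phi|_N$ factor through permutation lattices, hence so does $\phi|_N$. Thus $\edt(T) \leq \ed_p(T)$.
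\end{rem}

\section{Essential Dimensions of Tensor Product Tori} \label{ed section}

In this section we prove Theorem \ref{main theorem}(a). The following notation is in force here and in Section \ref{toric section}.
\begin{itemize}
\item $T = T(F_1, \dots, F_t)$ and $d_i = \gcd\big(n_i, \prod_{j \neq i} n_j\big)$.
\item $E = F_1 \otimes \dots \otimes F_t$ and $R = R_{E/k}\Gm$, so that $T \subseteq R$.
\item $\Omega_i$ is the set of $k$-embeddings of $F_i$ in $k_s$.
\item $\deg x_i$ is the sum of the coefficients of $x_i \in \Z[\Omega_i]$.
\end{itemize}
The lattice $X_T$ is the image of $X_R = \Z[\Omega_1 \times \dots \times \Omega_t]$ in $\bigoplus_i \Z[\Omega_i]$, that is,
\[
X_T = \Big\{ x = (x_1, \dots, x_t) \in \bigoplus_{i=1}^t \Z[\Omega_i] \ \Big| \ \deg x_1 = \dots = \deg x_t \Big\}.
\]
We write $\deg x$ for the common degree. Finally, put
\[
s := d_1 \cdots d_t + \sum_{i=1}^t d_i(n_i - d_i).
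\]
Since $d(n-d) - (n-1) = (d-1)(n-d-1)$, the bound in Theorem \ref{main theorem}(a) is $s - \dim T$.

For the upper bound, we replace $R$ by its subvariety of tensors of multilinear rank at most $(d_1, \dots, d_t)$. This is an open part of a classical \textit{subspace variety}, and we use its standard resolution by a vector bundle over a product of Grassmannians \cite{LW}. Testing versality by looking for points on twisted forms is the method of Duncan and Reichstein \cite{DR}. Quotients of Grassmannians by nonsplit tori have been studied in connection with rationality by Florence \cite{Florence} and by Florence and Reichstein \cite{FR}. Tuples of algebras satisfying a relation in the Brauer group, like the one below, were studied by Cernele and Reichstein \cite{CR}.

\begin{prop} \label{upper bound}
For any $F_1, \dots, F_t$, in general position or not, we have $\ed(T) \leq s - \dim T$.
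\end{prop}

\begin{proof}
Let $Z = \prod_i \operatorname{Gr}(d_i, F_i)$, where $F_i$ is regarded as a $k$-vector space. Let $\mathbb{A}(E)$ be the affine space underlying $E$, and put
\[
Y = \{ (U_1, \dots, U_t, w) \in Z \times \mathbb{A}(E) \mid w \in U_1 \otimes \dots \otimes U_t \}.
\]
Then $Y$ is a $T$-equivariant vector bundle of rank $d_1 \cdots d_t$ over $Z$, so it is geometrically irreducible of dimension $s$. The projection $\pi \colon Y \to \mathbb{A}(E)$ is $T$-equivariant. The open set $Y^\circ = \pi^{-1}(R)$ is nonempty, because $1 \otimes \dots \otimes 1$ lies in the image of $\pi$. Since $T$ acts freely on $R$, it acts freely on $Y^\circ$. The fibers of $Y^\circ \to R/T$ are unions of $T$-orbits, so the closure $W$ of the image of this map satisfies
\[
\dim W \leq s - \dim T.
\]
A $K$-point of $W$ is defined over a subfield of transcendence degree at most $\dim W$. It therefore suffices to show that the connecting map sends $W(K)$ onto $H^1(K,T)$ for every infinite field $K \supseteq k$.

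Let $c = (c_\gamma)$ be a cocycle of $\operatorname{Gal}(K_s/K)$ with values in $T(K_s)$. Twisting $\operatorname{End}_K(F_i \otimes K)$ by the image of $c$ under $T \to \operatorname{PGL}(F_i)$ gives a central simple $K$-algebra $B_i$ of degree $n_i$. The product $B_1 \otimes \dots \otimes B_t$ is the twist of $\operatorname{End}_K(E \otimes K)$ by a cocycle with values in $\operatorname{GL}(E)$, so it is split. Thus $B_i$ has the same index as $\bigotimes_{j \neq i} B_j$. This index divides both $n_i$ and $\prod_{j \neq i} n_j$, so it divides $d_i$.

The twist of $\operatorname{Gr}(d_i, F_i)$ by $c$ is the variety of right ideals of reduced dimension $d_i$ in $B_i$. This variety has a $K$-point if and only if the index of $B_i$ divides $d_i$ \cite[Prop. 1.17]{KMRT}, so it has one. Its $K$-points are then dense, because the group $\operatorname{GL}_1(B_i)$ has dense $K$-points and acts transitively on geometric points. Hence $K$-points are dense in the twist ${}^cZ$, and so in the vector bundle ${}^cY$ over it.

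In particular, ${}^cY^\circ$ has a $K$-point. This is a point $y \in Y^\circ(K_s)$ with $c_\gamma \cdot \gamma(y) = y$ for all $\gamma$. The element $w = \pi(y) \in R(K_s)$ satisfies $w^{-1}\gamma(w) = c_\gamma^{-1}$. Its image in $R/T$ is therefore a $K$-point of $W$, and the connecting map sends this point to the class of $c^{-1}$. As $c$ was arbitrary, every class arises.
\end{proof}

For the lower bound we estimate a symmetric $p$-rank.

\begin{prop} \label{symmetric p-rank}
Let $G = S_{n_1} \times \dots \times S_{n_t}$, and suppose that every $d_i$ is a power of the prime $p$. Then $\symrank_p(X_T, G) \geq s$.
\end{prop}

\begin{proof}
Let $q_i$ be the largest power of $p$ dividing $n_i$, so that $d_i = \min\big(q_i, \prod_{j \neq i} q_j\big)$. Let $Q = Q_1 \times \dots \times Q_t$ be a Sylow $p$-subgroup of $G$. The sizes of the $Q_i$-orbits on $\Omega_i$ are the powers of $p$ in the base $p$ expansion of $n_i$, counted with multiplicity, and the smallest is $q_i$. Moreover, $Q_i$ is the direct product of its restrictions to its orbits. Fix an orbit $O_i \subseteq \Omega_i$ of size $q_i$, and let $\mathcal{O}_i$ be the set of the other orbits.

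For a $Q_i$-orbit $O \subseteq \Omega_i$ and $x \in X_T$, let $\lambda_O(x) \in \F_p$ be the sum of the coefficients of $x_i$ on $O$, reduced modulo $p$. If $\lambda_O(x) \neq 0$, then the stabilizer of $x_i$ in $Q_i$ fixes a point of $O$. Indeed, the coefficients of $x_i$ are constant on the orbits of this $p$-group, and an orbit that is not a point has size divisible by $p$. Since $Q_i$ is transitive on $O$, and on $O \times O'$ for any other orbit $O' \subseteq \Omega_i$, we obtain
\begin{equation} \label{orbit bounds}
\begin{aligned}
|Q_i x_i| &\geq |O| && \text{if } \lambda_O(x) \neq 0, \\
|Q_i x_i| &\geq |O|\,|O'| && \text{if } \lambda_O(x) \neq 0 \text{ and } \lambda_{O'}(x) \neq 0.
\end{aligned}
\end{equation}
In particular, $|Q_i x_i| \geq q_i$ for every $i$ when $p \nmid \deg x$. Note also that $|Qx| = \prod_i |Q_i x_i|$.

The forms $\deg$ (modulo $p$) and $\lambda_O$, for $O \in \bigsqcup_i \mathcal{O}_i$, define a $Q$-invariant map $\lambda \colon X_T \to \F_p^m$, where $m = 1 + \sum_i |\mathcal{O}_i|$. This map is surjective. To see this, choose $\omega_i \in O_i$. The standard basis of $\F_p^m$ consists of the images of $(\omega_1, \dots, \omega_t)$ and of the elements $\omega - \omega_i \in \Z[\Omega_i]$ with $\omega \in O \in \mathcal{O}_i$.

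Now let $\Sigma \subseteq X_T$ be a $Q$-stable set generating a subgroup of finite index prime to $p$. Then $\Sigma$ contains $m$ elements whose images form a basis of $\F_p^m$. They lie in distinct $Q$-orbits, because $\lambda$ is $Q$-invariant. By choosing a nonzero term in the expansion of their determinant, we can label them $x^0$ and $x^O$, for $O \in \bigsqcup_i \mathcal{O}_i$, so that $p \nmid \deg x^0$ and $\lambda_O(x^O) \neq 0$.

We have $|Qx^0| \geq q_1 \cdots q_t$. Let $O \in \mathcal{O}_i$. If $p \nmid \deg x^O$, then (\ref{orbit bounds}) gives $|Qx^O| \geq |O| \prod_{j \neq i} q_j$. If $p \mid \deg x^O$, then $\lambda_{O'}(x^O) \neq 0$ for some other orbit $O' \subseteq \Omega_i$, and (\ref{orbit bounds}) gives $|Qx^O| \geq |O| q_i$. In both cases $|Qx^O| \geq d_i |O|$. Therefore
\[
|\Sigma| \geq q_1 \cdots q_t + \sum_{i=1}^t d_i(n_i - q_i).
\]
If $d_i = q_i$ for all $i$, the right side is $s$. Otherwise $q_i > d_i = \prod_{j \neq i} q_j$ for some $i$. Then $d_j = q_j$ for all $j \neq i$, and $q_1 \cdots q_t - d_1 \cdots d_t = d_i(q_i - d_i)$. So the right side is again $s$.
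\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}(a)]
The inequality is Proposition \ref{upper bound}. If all $d_i$ are powers of $p$, then Theorem \ref{LMMR theorem} and Proposition \ref{symmetric p-rank} give $\ed(T) \geq \ed_p(T) \geq s - \dim T$.
\end{proof}

\section{Sublattices of Permutation Lattices} \label{toric section}

In this section we prove Theorem \ref{main theorem}(b) and deduce Theorem \ref{gap theorem}. Let $G = S_{n_1} \times \dots \times S_{n_t}$. We show that every lattice $N$ allowed by Proposition \ref{lattice formula} has a constituent that is faithful on all $t$ factors at once.

Let $M_i$ be the unique minimal normal subgroup of $S_{n_i}$. It is $S_2$ if $n_i = 2$, the Klein four-group if $n_i = 4$, and the alternating group otherwise. In every case $M_i$ is transitive on $\Omega_i$. An irreducible complex representation of $S_{n_i}$ that is nontrivial on $M_i$ is faithful, and so has dimension at least $n_i - 1$ \cite[\S 2.4]{JK}.

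\begin{lem} \label{orbits divisible}
Suppose that the prime $p$ divides $n_i$, and let $z \in \Z[\Omega_i]$ have degree prime to $p$. Then $p$ divides $|M_i z|$.
\end{lem}

\begin{proof}
If not, then $z$ is fixed by a Sylow $p$-subgroup of $M_i$. This subgroup fixes no point of $\Omega_i$, since point stabilizers have index $n_i$ in $M_i$. All of its orbits on $\Omega_i$ thus have size divisible by $p$, which forces $p \mid \deg z$.
\end{proof}

\begin{prop} \label{large constituent}
Suppose that a prime $p$ divides every $n_i$. Let $\phi \colon P \to X_T$ be a $G$-map from a permutation $G$-lattice, and let $N \subseteq P$ be a $G$-sublattice with $\phi(N) = X_T$. Then $N \otimes \CC$ has an irreducible constituent $V_1 \otimes \dots \otimes V_t$ in which $M_i$ acts nontrivially on $V_i$ for every $i$.
\end{prop}

\begin{proof}
Choose $y \in N$ with $\deg \phi(y) = 1$, and write $y = \sum_b y_b b$ in a basis of $P$ permuted by $G$. The function $b \mapsto \deg \phi(b)$ is constant on $G$-orbits. Hence there is an orbit $Gb_0$ such that both $\deg \phi(b_0)$ and $\sum_{b \in Gb_0} y_b$ are prime to $p$.

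Write $\phi(b_0) = (x_1, \dots, x_t)$, and let $\Theta_i$ be the $S_{n_i}$-orbit of $x_i$, regarded as a finite set. The $G$-orbit of $\phi(b_0)$ is $\Theta_1 \times \dots \times \Theta_t$. Define a $G$-map
\[
\psi \colon P \to \Z[\Theta_1 \times \dots \times \Theta_t] = \Z[\Theta_1] \otimes \dots \otimes \Z[\Theta_t]
\]
by sending $b \in Gb_0$ to the basis vector indexed by $\phi(b)$, and all other basis vectors to $0$. The sum of the coefficients of $\psi(y)$ is prime to $p$.

Let $I_i \subseteq \Z[\Theta_i]$ be the sublattice of $M_i$-invariants. It is $S_{n_i}$-stable, and $\Z[\Theta_i]/I_i$ is torsion-free. Thus
\[
U = (\Z[\Theta_1]/I_1) \otimes \dots \otimes (\Z[\Theta_t]/I_t)
\]
is a $G$-lattice. By Lemma \ref{orbits divisible}, every element of $I_i$ has coefficient sum divisible by $p$. Hence the coefficient sum on $\bigotimes_i \Z[\Theta_i]$, taken modulo $p$, factors through $U$. It follows that $\psi(y)$ has nonzero image in $U$.

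Since $U$ is torsion-free, we obtain a nonzero $G$-map $N \otimes \CC \to U \otimes \CC$. The space $(\Z[\Theta_i]/I_i) \otimes \CC$ has no nonzero $M_i$-invariants. So every irreducible constituent of $U \otimes \CC$ has the required form, and one of them occurs in $N \otimes \CC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}(b)]
The embedding $T \subseteq R$ is versal, which gives the upper bound. For the lower bound, let $N$ be as in Proposition \ref{lattice formula}, and let $V$ be the constituent provided by Proposition \ref{large constituent}. On each irreducible constituent of $X_T \otimes \CC \subseteq \bigoplus_i \CC[\Omega_i]$, at most one factor of $G$ acts nontrivially. Since $t \geq 2$, the representation $V$ is not among them, so it occurs in the kernel of $N \otimes \CC \to X_T \otimes \CC$. Therefore
\[
\rank N - \rank X_T \geq \dim V \geq \prod_{i=1}^t (n_i - 1). \qedhere
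\]
\end{proof}

Corollary \ref{two factors} is the case $t = 2$, in which $d_1 = d_2 = d$ and $\dim T = m + n - 1$.

\begin{proof}[Proof of Theorem \ref{gap theorem}]
For large $t$, the prime number theorem provides distinct primes $\ell_1, \dots, \ell_t$ between $2^t$ and $2^{t+1}$. Take $F_1, \dots, F_t$ in general position with $n_i = 2\ell_i$. Then $d_i = 2$ for all $i$, and Theorem \ref{main theorem} gives
\[
e = \ed(T) = 2^t - 1 + \sum_{i=1}^t (2\ell_i - 3), \qquad \edt(T) \geq \prod_{i=1}^t (2\ell_i - 1) \geq 2^{t^2}.
\]
We have $2^t \leq e \leq (4t+1)2^t$. Thus $e \to \infty$, and $(1-\epsilon)(\log_2 e)^2 \leq t^2$ for all large $t$.
\end{proof}

\section{Tori with Cyclic Splitting Group}

In this section we prove Theorem \ref{cyclic theorem}. Assume that $\operatorname{char} k \neq 2$ and that $G = \operatorname{Gal}(L/k) = \langle \sigma \rangle \times \langle \tau \rangle$, where $\sigma$ has order $7$ and $\tau$ has order $2$.

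The first lemma is a twisted form of the cross-ratio argument by which Buhler and Reichstein proved $\ed(S_n) \leq n - 3$ for $n \geq 5$ \cite[Thm. 6.5]{BR}.

\begin{lem} \label{cross ratio}
If $A$ is a finite \'etale group scheme of order $n \geq 5$ over $k$, then $\ed(A) \leq n - 3$.
\end{lem}

\begin{proof}
Let $V$ be the regular representation of $A$, viewed as the affine space of maps $A \to \mathbb{A}^1$. Let $M$ be the quotient by $\operatorname{PGL}_2$ of the variety of injective maps $A \to \mathbb{P}^1$. It is a $k$-form of $M_{0,n}$, so it has dimension $n - 3$. The natural rational map $V \dashrightarrow M$ is dominant and $A$-equivariant. Since $S_n$ acts faithfully on $M_{0,n}$ for $n \geq 5$, the group $A$ acts freely on a dense open subset $M^\circ$ of $M$.

Let $\xi$ be an $A$-torsor over an infinite field $K \supseteq k$. The twist of $V$ by $\xi$ is an affine space, so the twist of $M^\circ$ has a $K$-point. This means that $\xi$ is the fiber of $M^\circ \to M^\circ/A$ over a $K$-point. Hence $\xi$ descends to a field of transcendence degree at most $n - 3$.
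\end{proof}

Let $\Lambda = \Z[\langle \sigma \rangle]$. Then $\Lambda/2\Lambda \cong \F_2 \times \F_8 \times \F_8$, where the factor $\F_2$ is the trivial module. Let $D$ be one of the two ideals isomorphic to $\F_8$, and let $J \subseteq \Lambda$ be its preimage. Define $T$ by
\[
X_T = \{ (x,y) \in \Lambda \oplus \Lambda \mid x - y \in J \}, \quad \sigma(x,y) = (\sigma x, \sigma y), \quad \tau(x,y) = (x,-y).
\]
This is a $G$-lattice of rank $14$, because $2\Lambda \subseteq J$.

\begin{proof}[Proof of Theorem \ref{cyclic theorem}]
The map $a + b\tau \mapsto (a+b, a-b)$, for $a, b \in \Lambda$, identifies $\Z[G]$ with the sublattice of $X_T$ on which $x - y \in 2\Lambda$. The quotient is $J/2\Lambda = D$. Dually, there is an exact sequence
\[
1 \to A \to T \to R_{L/k}\Gm \to 1,
\]
where $A$ has order $8$. The group $A$ is \'etale since $\operatorname{char} k \neq 2$. By Hilbert's Theorem 90, the map $H^1(K,A) \to H^1(K,T)$ is surjective for all $K \supseteq k$. Lemma \ref{cross ratio} now gives $\ed(T) \leq \ed(A) \leq 5$.

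Suppose that $\edt(T) \leq 5$. By Proposition \ref{lattice formula}, there are $\phi \colon P \to X_T$ and $N \subseteq P$ such that $N \to X_T$ is surjective with kernel $N_0$ of rank at most $5$. A nontrivial rational representation of $\langle \sigma \rangle$ has dimension at least $6$, so $\sigma$ acts trivially on $N_0$.

We use a hat to denote the tensor product with the $2$-adic integers $\Z_2$. Let $\eta \in \widehat{\Lambda}$ be the idempotent lifting the identity element of $D$. It annihilates trivial $\langle \sigma \rangle$-modules, so $\eta\widehat{N}_0 = 0$. Thus $\phi$ maps $\eta\widehat{N}$ isomorphically onto $\eta\widehat{X}_T$. The inverse of this isomorphism splits the surjection $\eta\phi \colon \widehat{P} \to \eta\widehat{X}_T$, so $\eta\widehat{X}_T$ is a direct summand of $\widehat{P}$.

Since $\eta\widehat{J} = \eta\widehat{\Lambda}$, we have $\eta\widehat{X}_T = \eta\widehat{\Lambda} \oplus \eta\widehat{\Lambda}$. The element $\tau$ acts by $-1$ on the second summand, so $H^1(\langle \tau \rangle, \eta\widehat{X}_T) \neq 0$. But $H^1(\langle \tau \rangle, \widehat{P}) = 0$, because $P$ is a permutation lattice. This contradiction proves that $\edt(T) \geq 6$.

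Finally, finite fields, nonarchimedean local fields, and global fields have cyclic extensions of every degree.
\end{proof}

\section{Products of Dihedral Tori}

In this section we prove Theorem \ref{local theorem}. For an odd prime $p$, let $D_p$ be the dihedral group of order $2p$. We call a separable field extension $F/k$ of degree $p$ \textit{dihedral} if its Galois closure has group $D_p$. Put $T_F = (R_{F/k}\Gm)/\Gm$. By Hilbert's Theorem 90, $H^1(K,T_F)$ is the group of Brauer classes over $K$ split by $F \otimes K$.

\begin{lem} \label{dihedral lemma}
If $F/k$ is dihedral of degree $p$, then $\edt(T_F) \leq 1$.
\end{lem}

\begin{proof}
Identify the set $\Omega$ of embeddings of $F$ with the vertices of a regular $p$-gon on which $D_p$ acts. The character lattice $X$ of $T_F$ consists of the elements of degree $0$ in $\Z[\Omega]$. Let $N$ be the lattice of simplicial $1$-chains on the polygon. The boundary map $\partial \colon N \to X$ is surjective, and its kernel has rank $1$.

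The map $2\partial$ factors through the permutation lattice on ordered pairs of adjacent vertices, by sending the edge from $\omega$ to $\omega'$ to $(\omega,\omega') - (\omega',\omega)$. The map $p\partial$ factors through $\Z[\Omega]$, since the map $\Z[\Omega] \to X$ given by $\omega \mapsto p\omega - \sum_{\omega'} \omega'$ restricts to multiplication by $p$ on $X$. As $p$ is odd, $\partial$ factors through a permutation lattice by Remark \ref{p-group remark}. Now apply Lemma \ref{factorization}.
\end{proof}

The lower bound in the next proposition adapts to tori the valuation argument used for central extensions of finite groups in \cite[Thm. 5.3]{BR}.

\begin{prop} \label{dihedral proposition}
Let $F_1, \dots, F_r$ be dihedral extensions of a field $k$, of odd prime degrees $p_1, \dots, p_r$. Suppose that the compositum of their Galois closures has group $D_{p_1} \times \dots \times D_{p_r}$. Then $\ed(T_{F_1} \times \dots \times T_{F_r}) = r$.
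\end{prop}

\begin{proof}
The upper bound follows from Lemma \ref{dihedral lemma}. We prove the lower bound by induction on $r$, for all base fields at once. The case $r = 0$ is trivial.

Extending $k$ cannot increase the essential dimension, so we replace $k$ by the quadratic subfield of the Galois closure of $F_1$ and extend scalars in all of the $F_i$. Now $F_1/k$ is cyclic of degree $p_1$, while $F_2, \dots, F_r$ still satisfy the hypothesis. Let $S = T_{F_2} \times \dots \times T_{F_r}$. It is split by a Galois extension $L/k$ with group $G = D_{p_2} \times \dots \times D_{p_r}$.

The cocharacter lattice of $S$ is $X^\vee = \bigoplus_{i \geq 2} \Z[\Omega_i]/\Z$, where $\Omega_i$ is the set of embeddings of $F_i$. Let $G_i \leq G$ be the stabilizer of a point of $\Omega_i$. By Shapiro's lemma,
\[
H^1(G, \Z[\Omega_i]/\Z) = \ker\big(\operatorname{Hom}(G, \Q/\Z) \to \operatorname{Hom}(G_i, \Q/\Z)\big).
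\]
The conjugates of $G_i$ generate $G$, so this kernel is zero. Thus $H^1(G, X^\vee) = 0$.

Let $\alpha \in H^1(K', S)$ be a generic torsor. The field $k$ is algebraically closed in $K'$, and by induction every field of definition of $\alpha$ has transcendence degree at least $r - 1$. Let $K = K'(u)$, with its $u$-adic valuation $v$. Since $F_1/k$ is cyclic, we have
\[
H^1(K, T_{F_1}) = K^\times / \operatorname{Norm}\big((F_1 \otimes K)^\times\big),
\]
functorially in $K$. Suppose that the pair consisting of the class of $u$ and $\alpha_K$ descends to a subfield $K_0 \subseteq K$ containing $k$. We must show that $\operatorname{trdeg}_k K_0 \geq r$.

Because $F_1 \otimes K'$ is a field, norms from $F_1 \otimes K$ have valuation divisible by $p_1$. So $K_0$ contains an element of valuation congruent to $1$ modulo $p_1$, and $v$ is nontrivial on $K_0$. Let $\mathfrak{o} \subseteq K_0$ be its valuation ring and let $\kappa \subseteq K'$ be its residue field. Then
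\[
\operatorname{trdeg}_k \kappa \leq \operatorname{trdeg}_k K_0 - 1.
\]
It remains to show that $\alpha$ descends to $\kappa$.

Let $\beta \in H^1(K_0, S) = H^1\big(G, X^\vee \otimes (L \otimes K_0)^\times\big)$ be a class mapping to $\alpha_K$. Since $L \otimes \kappa$ is a field, $L \otimes \mathfrak{o}$ is a discrete valuation ring. We thus have an exact sequence of $G$-modules
\[
0 \to X^\vee \otimes (L \otimes \mathfrak{o})^\times \to X^\vee \otimes (L \otimes K_0)^\times \to X^\vee \to 0.
\]
As $H^1(G,X^\vee) = 0$, the class $\beta$ is represented by a cocycle with values in $X^\vee \otimes (L \otimes \mathfrak{o})^\times$.

Taking the lowest nonzero coefficient of the Laurent expansion in $u$ is a $G$-equivariant retraction $(L \otimes K)^\times \to (L \otimes K')^\times$. The induced map $H^1(K,S) \to H^1(K',S)$ sends $\alpha_K$ to $\alpha$. The retraction carries $(L \otimes \mathfrak{o})^\times$ into $(L \otimes \kappa)^\times$. Hence $\alpha$ is represented by a cocycle with values in $X^\vee \otimes (L \otimes \kappa)^\times$, as required.
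\end{proof}

\begin{proof}[Proof of Theorem \ref{local theorem}]
Choose distinct odd primes $p_1, \dots, p_r$. By Shafarevich's theorem, every finite solvable group is a Galois group over $k$ \cite[Thm. 9.6.1]{NSW}. So there are extensions $F_1, \dots, F_r$ as in Proposition \ref{dihedral proposition}, and $T = \prod_i T_{F_i}$ has $\ed(T) = r$.

Fix a prime $p$. A $T$-torsor is a tuple of Brauer classes $(\alpha_1, \dots, \alpha_r)$ in which the index of $\alpha_i$ divides $p_i$. An extension of degree prime to $p$ splits all of the $\alpha_i$ with $p_i \neq p$. At most one class remains, and by Lemma \ref{dihedral lemma} the corresponding torsor descends to a field of transcendence degree at most $1$. Thus $\ed_p(T) \leq 1$.
\end{proof}

\end{document}
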